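\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zA}{\mathbb A}
\newcommand{\zC}{\mathbb C}
\newcommand{\zQ}{\mathbb Q}
\newcommand{\zZ}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\IMP}{\mathrm{IMP}}
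\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\I}{\mathtt I}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\LM}{\mathrm{LM}}

\title{Ideal Membership over Abelian Groups by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the Ideal Membership Problem (IMP) consists of a polynomial and an ideal, and one has to tell whether the former lies in the latter. In the problem $\IMP_d(\Gamma)$ the polynomial has degree at most $d$, and the ideal encodes a Constraint Satisfaction Problem over a constraint language $\Gamma$.

Bulatov and Rafiey [STACS'22] proved that if $\Gamma$ is invariant under the operation $x-y+z$ of a finite Abelian group, then polynomial time suffices both to solve $\IMP_d(\Gamma)$ and to construct a degree $d$ Gr\"obner basis. A second proof follows from the recent dichotomy theorem of Rafiey, Soleymani and Jaillet. We give a short elementary proof. A polynomial vanishes on all solutions exactly when the mean of its squared absolute value is zero. Since the solutions form a coset, the mean of a monomial can be computed from the projection of the solution set onto the variables of that monomial. One Gaussian elimination on the matrix of these means gives the Gr\"obner basis.
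\end{abstract}

\section{Introduction}

\paragraph{The Ideal Membership Problem.}
A polynomial $f_0$ lies in the ideal generated by $f_1,\dots,f_k$ if $f_0=h_1f_1+\dots+h_kf_k$ for some polynomials $h_1,\dots,h_k$, which are then called a \emph{membership proof}. Deciding whether such a proof exists is the Ideal Membership Problem (IMP). It is the question behind the Nullstellensatz and Polynomial Calculus proof systems, and it also arises in bounding the bit complexity of Sum-of-Squares proofs \cite{RW}. Over the rationals the unrestricted problem is \textbf{EXPSPACE}-complete \cite{Mayr,MM}.

\paragraph{The IMP and the CSP.}
An instance $\cP$ of the Constraint Satisfaction Problem (CSP) on the domain $\{0,\dots,q-1\}$ can be written as a system of polynomial equations. The ideal $\I(\cP)$ generated by these polynomials consists of all polynomials that vanish on the solutions of $\cP$. For a set of relations $\Gamma$, the problem $\IMP_d(\Gamma)$ is to decide whether $f_0\in\I(\cP)$, where $f_0$ has degree at most $d$ and the constraints of $\cP$ use relations from $\Gamma$. The case $d=0$ amounts to unsatisfiability. For $d\ge1$ the polynomial may involve all the variables, and the question concerns its values on an exponentially large set.

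\paragraph{The complexity of the IMP.}
Mastrolilli \cite{Mas} asked how the complexity of $\IMP_d(\Gamma)$ depends on $\Gamma$, and studied the two-element domain. Linear equations needed a separate treatment. Bharathi and Mastrolilli \cite{BM} handled equations modulo~2. Bulatov and Rafiey handled equations modulo any prime \cite{BR1}, and then all \emph{affine} languages, that is, languages invariant under the operation $x-y+z$ of a finite Abelian group \cite{BR2}. Recently Rafiey, Soleymani and Jaillet classified $\IMP_d(\Gamma)$ for every finite $\Gamma$ and every $d$. We quote their main algorithmic result for comparison only.

\begin{theorem}[\cite{RSJ}]\label{the:taylor}
If a finite constraint language $\Gamma$ on a finite set of rational numbers has an idempotent Taylor polymorphism, then for every $d$ the problem $\IMP_d(\Gamma)$ can be solved, and degree $d$ Gr\"obner bases can be computed, in polynomial time.
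\end{theorem}

\paragraph{Solving the IMP.}
As $x-y+z$ is a Taylor operation, there are two routes to the affine case. The proof in \cite{BR2} decomposes the group into cyclic factors and passes to a multi-sorted problem by a pp-interpretation. It then separates the primes, parametrizes the solutions, and moves to roots of unity, where a Gr\"obner basis can be written down. That basis belongs to a different ideal. Returning to $\I(\cP)$ takes an auxiliary problem, the $\chi$IMP, and a theory of substitution reductions.

The proof in \cite{RSJ} rests on a reconstruction theorem, by which the projections of the solution set onto at most $2d$ variables determine the polynomials of degree at most $d$ in $\I(\cP)$. To obtain it, a cyclic polymorphism is extended to a multilinear map on indicator vectors. An argument with integer lattices modulo a prime then yields a distributive law for absorbing subspaces, and this law is used to glue local data together. In general the proof also needs the CSP dichotomy theorem \cite{Bul,Zhuk} and the cyclic term theorem \cite{BK}. For affine languages these two inputs have elementary substitutes, but the reconstruction argument remains.

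\subsection*{Our contribution}

\paragraph{Affine operations.}
We give a direct proof of the main theorem of \cite{BR2}.

\begin{theorem}[\cite{BR2}]\label{the:main}
Suppose that a constraint language $\Gamma$ is invariant under the affine operation of a finite Abelian group $\zA$, and fix $d\ge0$. Then
\begin{itemize}
\item[(1)] $\IMP_d(\Gamma)$ is solvable in polynomial time;
\item[(2)] there is a polynomial time algorithm that takes an instance $\cP$ of $\CSP(\Gamma)$ and returns a degree $d$ Gr\"obner basis of $\I(\cP)$ over $\zC$.
\end{itemize}
\end{theorem}

The basis we obtain is reduced and has rational coefficients. The language may be infinite, with relations given as lists of tuples. The algorithm is the same for all groups, because the group operation appears only in its analysis.

\paragraph{Averaging over solutions.}
Let $\Ex$ denote the mean over the solutions of $\cP$. Write $f=\sum_u c_uu$, where $u$ runs over the monomials of degree at most $d$. Then $f$ vanishes on all solutions if and only if
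\[
\Ex\bigl[|f|^2\bigr]=\sum_{u,v}\overline{c_u}\,c_v\,\Ex[uv]
\]
is zero. Each monomial $uv$ involves at most $2d$ variables. The solution set, if nonempty, is a coset, so all assignments to these variables that extend to a solution do so in equally many ways. Thus $\Ex[uv]$ is the mean of $uv$ over a constant number of partial assignments, which we find by solving linear equations. This proves part (1). Part (2) follows by row reduction of the matrix $(\Ex[uv])_{u,v}$. The argument replaces all the reductions of \cite{BR2}, and it needs no reconstruction theorem.

\paragraph{Sources of the ideas.}
The matrix $(\Ex[uv])_{u,v}$ is a \emph{moment matrix}. It is classical that the kernel of such a matrix consists of the polynomials of bounded degree that vanish on the support of the measure. Lasserre, Laurent and Rostalski \cite{LLR} use moment matrices to compute real radical ideals and their Gr\"obner bases, and Raghavendra and Weitz \cite{RW} use the moment matrix of a solution set to bound coefficients in Sum-of-Squares proofs. Reading a Gr\"obner basis off linear dependencies between monomials goes back to M\"oller and Buchberger \cite{MB}; see also \cite{FGLM} and, for CSP ideals, \cite{BM,BR1,RSJ}. Our satisfiability test is the standard affine integer relaxation \cite{BBKO}. The data we collect, namely the projections onto at most $2d$ variables, are the same as in \cite{RSJ}.

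What we add is the observation that for affine languages the moment matrix can be computed exactly by averaging over these projections, and that this proves the whole theorem. We have not seen it made elsewhere. It does not give Theorem~\ref{the:taylor}: already for the relation $x\le y$ on $\{0,1\}$, the two values of $x$ have different numbers of extensions.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and textbook facts. Section~\ref{sec:abelian} proves two lemmas on projections. Parts (1) and (2) of Theorem~\ref{the:main} are proved in Sections~\ref{sec:imp} and~\ref{sec:gb}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Constraint Satisfaction Problem}

Let $D=\{0,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$. A \emph{constraint language} $\Gamma$ is a set of relations on $D$. An instance $\cP$ of $\CSP(\Gamma)$ lists variables $x_1,\dots,x_n$ and constraints $\langle(x_{i_1},\dots,x_{i_k}),R\rangle$, where $R\in\Gamma$ is $k$-ary and is given by its tuples. A tuple $\bs\in D^n$ is a \emph{solution} if $(s_{i_1},\dots,s_{i_k})\in R$ for every constraint, and $\Sol(\cP)$ is the set of solutions. For $K\subseteq[n]$ we write $\pr_K\bs$ for the restriction of $\bs$ to $K$, and $\pr_KS=\{\pr_K\bs\mid\bs\in S\}$.

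The elements of the group $\zA$ are identified with those of $D$ in an arbitrary way. We write $\oplus,\ominus$ for the group operations, to keep them apart from the ordinary arithmetic used to evaluate polynomials. They act on tuples coordinatewise. A relation $R$ is \emph{invariant under the affine operation}, or simply \emph{affine}, if $\ba\ominus\bb\oplus\bc\in R$ for all $\ba,\bb,\bc\in R$. If all relations in $\Gamma$ are affine, then so is $\Sol(\cP)$, as one checks constraint by constraint.

\subsection{The ideal-CSP correspondence}

The ideal $\I(\cP)\subseteq\zC[x_1,\dots,x_n]$ is generated by the \emph{domain polynomials} $\prod_{a\in D}(x_i-a)$, $i\in[n]$, together with one polynomial for each constraint, whose zeros in $D^n$ are the tuples satisfying that constraint. The following fact is standard. We include a proof for completeness.

\begin{lemma}\label{lem:vanish}
A polynomial $f$ belongs to $\I(\cP)$ if and only if it vanishes on $\Sol(\cP)$.
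\end{lemma}

\begin{proof}
All the generators vanish on $\Sol(\cP)$. Conversely, let $f$ vanish on $\Sol(\cP)$. For each $\ba\in D^n\setminus\Sol(\cP)$ choose a generator $p_\ba$ with $p_\ba(\ba)\ne0$, and a polynomial $\delta_\ba$ equal to $1$ at $\ba$ and to $0$ on the rest of $D^n$. Then $f-\sum_\ba\frac{f(\ba)}{p_\ba(\ba)}\delta_\ba p_\ba$ vanishes on $D^n$. So does its remainder modulo the domain polynomials. This remainder has degree less than $q$ in each variable, and is therefore zero.
\end{proof}

The input of $\IMP_d(\Gamma)$ is an instance $\cP$ of $\CSP(\Gamma)$ and a polynomial $f_0$ of degree at most $d$; the question is whether $f_0\in\I(\cP)$. To count bit operations we assume that the coefficients of $f_0$ have rational real and imaginary parts. Any representation in which rational linear combinations of the coefficients can be efficiently computed and compared with zero works equally well.

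\subsection{Gr\"obner bases}\label{sec:prelim-gb}

We order monomials by the graded lexicographic order $\prec$. The \emph{leading monomial} $\LM(f)$ of $f\ne0$ is its largest monomial, so $\deg\LM(f)=\deg f$. For an ideal $I$ let $L(I)=\{\LM(f)\mid 0\ne f\in I\}$. A finite set $G\subseteq I\setminus\{0\}$ is a \emph{Gr\"obner basis} of $I$ if every member of $L(I)$ is divisible by $\LM(g)$ for some $g\in G$. Its elements of degree at most $d$ form a \emph{degree $d$}, or \emph{$d$-truncated}, Gr\"obner basis.

The \emph{reduced} Gr\"obner basis has one element for each $u\in L(I)$ with no proper divisor in $L(I)$. This element is the unique polynomial in $I$ whose leading term is $u$ and whose other monomials lie outside $L(I)$; see \cite[Chapter~2, \S7]{CLO}.

\subsection{Systems of linear equations}

We use two classical algorithms and no others.

\begin{proposition}[{\cite[Sections 3.3 and 5.3]{Sch}}]\label{pro:linear}
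Given a system of linear equations with rational coefficients, one can in polynomial time
\begin{itemize}
\item[(1)] find a rational solution or report that there is none, by Gaussian elimination;
\item[(2)] decide whether there is an integer solution.
\end{itemize}
\end{proposition}

\section{CSPs over Abelian groups}\label{sec:abelian}

From now on $\Gamma$ consists of affine relations, $\cP$ is an instance of $\CSP(\Gamma)$ with $n$ variables, and $S=\Sol(\cP)$. The group is used only in the next two lemmas, both of which are well known.

\begin{lemma}\label{lem:fibres}
For every $K\subseteq[n]$, all tuples in $\pr_KS$ have the same number of extensions in $S$.
\end{lemma}

\begin{proof}
Let $\ba,\bb\in S$. The map $\bs\mapsto\bs\ominus\ba\oplus\bb$ is injective and sends $S$ into $S$. It takes extensions of $\pr_K\ba$ to extensions of $\pr_K\bb$, so there are at least as many of the latter. Now exchange $\ba$ and $\bb$.
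\end{proof}

\begin{lemma}\label{lem:test}
Given $\cP$, $K\subseteq[n]$ and $\bb\in D^K$, one can decide in polynomial time whether $\bb\in\pr_KS$.
\end{lemma}

\begin{proof}
Add the constraints $x_i=b_i$, $i\in K$, whose relations are affine. We have to decide whether the resulting instance has a solution. Take an unknown $y_{i,a}$ for all $i\in[n]$ and $a\in D$. For each constraint $C=\langle(x_{i_1},\dots,x_{i_k}),R\rangle$ take unknowns $z_{C,\bt}$, $\bt\in R$, and the equations
\begin{equation}\label{equ:system}
\sum_{\bt\in R}z_{C,\bt}=1,\qquad\qquad
\sum_{\bt\in R:\ t_j=a}z_{C,\bt}=y_{i_j,a}\quad(j\in[k],\ a\in D).
\end{equation}
By Proposition~\ref{pro:linear}(2) it suffices to show that the instance has a solution exactly when this system has an integer solution.

Given a solution $\bs$ of the instance, set the unknowns $y_{i,s_i}$ and $z_{C,(s_{i_1},\dots,s_{i_k})}$ to $1$ and all others to $0$. Conversely, given an integer solution of the system, put $s_i=\bigoplus_{a\in D}y_{i,a}\cdot a$, where integer multiples are taken in $\zA$. Consider a constraint $C$ as above. By the first equation $R$ contains some tuple $\br$, and \eqref{equ:system} gives
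\[
(s_{i_1},\dots,s_{i_k})=\bigoplus_{\bt\in R}z_{C,\bt}\cdot\bt
=\br\oplus\bigoplus_{\bt\in R}z_{C,\bt}\cdot(\bt\ominus\br).
\]
Since $R$ is affine, it is closed under adding and subtracting the differences $\bt\ominus\br$. Hence this tuple lies in $R$, and $\bs$ is a solution.
\end{proof}

\section{Solving the IMP}\label{sec:imp}

For a function $g$ on a finite set $T$ let $\Ex_T[g]=\frac1{|T|}\sum_{\bt\in T}g(\bt)$, with the convention $\Ex_\emptyset[g]=0$. There are $N=\binom{n+d}{d}$ monomials of degree at most $d$. The \emph{moment matrix} of $\cP$ is the $N\times N$ matrix $M$, indexed by these monomials, with entries
\[
M_{u,v}=\Ex_S[uv].
\]

\begin{lemma}\label{lem:compute}
The matrix $M$ is rational and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $K$ be the set of indices of the variables occurring in $uv$, so $|K|\le2d$. By Lemma~\ref{lem:fibres},
\[
M_{u,v}=\Ex_{\pr_KS}[uv].
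\]
We list $\pr_KS$ by applying Lemma~\ref{lem:test} to each of the at most $q^{2d}$ tuples in $D^K$. The entry is then the mean of at most $q^{2d}$ integers between $0$ and $q^{2d}$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $f=\sum_vc_vv$ be a complex polynomial of degree at most $d$, and let $\bc=(c_v)$ be its vector of coefficients. Then $f\in\I(\cP)$ if and only if $M\bc=0$.
\end{lemma}

\begin{proof}
We have $(M\bc)_u=\Ex_S[uf]$, so $M\bc=0$ if $f$ vanishes on $S$. Conversely, let $M\bc=0$. Monomials take real values on $S$, and therefore
\[
\Ex_S\bigl[|f|^2\bigr]=\sum_u\overline{c_u}\,\Ex_S[uf]=0.
\]
Hence $f$ vanishes on $S$. It remains to apply Lemma~\ref{lem:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(1)]
Compute $M$ by Lemma~\ref{lem:compute} and multiply it by the coefficient vector of $f_0$. By Lemma~\ref{lem:kernel}, the result is zero if and only if $f_0\in\I(\cP)$.
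\end{proof}

\section{Constructing Gr\"obner bases and finding a proof}\label{sec:gb}

By Lemma~\ref{lem:kernel}, the polynomials of degree at most $d$ in $\I(\cP)$ are the linear dependencies between the columns of $M$. We list these dependencies in the order $\prec$, as in \cite{MB}.

\begin{proof}[Proof of Theorem~\ref{the:main}(2)]
Call a monomial $u$ of degree at most $d$ \emph{dependent} if its column $M_u$ is a linear combination of the columns $M_v$ with $v\prec u$, and \emph{independent} otherwise. As $M$ is rational, it does not matter whether the combination is taken over $\zQ$ or $\zC$. The independent columns preceding $M_u$ span all the columns preceding it. So Gaussian elimination finds, in polynomial time, every dependent $u$ together with rational numbers $\lambda_{u,v}$ such that $M_u=\sum_v\lambda_{u,v}M_v$, where $v$ runs over the independent monomials with $v\prec u$. Set
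\[
g_u=u-\sum_v\lambda_{u,v}\,v,
\qquad
G_d=\{g_u\mid\text{$u$ is dependent and no proper divisor of $u$ is}\}.
\]
We show that $G_d$ consists of the elements of degree at most $d$ of the reduced Gr\"obner basis of $\I(\cP)$.

Let $L=L(\I(\cP))$. If $u$ is dependent, then $g_u\in\I(\cP)$ by Lemma~\ref{lem:kernel}, so $u=\LM(g_u)\in L$. Conversely, suppose that $u=\LM(f)$ with $f\in\I(\cP)$ and $\deg u\le d$. Then $\deg f\le d$, and Lemma~\ref{lem:kernel} applied to $f$ expresses $M_u$ through earlier columns. Thus a monomial of degree at most $d$ is dependent if and only if it lies in $L$.

It follows that $G_d$ has one element $g_u\in\I(\cP)$ for each $u\in L$ of degree at most $d$ with no proper divisor in $L$. The leading term of $g_u$ is $u$, and its other monomials lie outside $L$. This is the description of the reduced basis given in Section~\ref{sec:prelim-gb}.
\end{proof}

Unsatisfiable instances need no separate treatment: for them $M=0$ and $G_d=\{1\}$.

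\begin{example}
Let $\zA=\zZ_2\times\zZ_2$, with $(a,b)$ identified with $2a+b$. Let $\cP$ have one constraint, requiring $(x,y,z)$ to lie in the subgroup $\{(0,0,0),(1,0,1),(2,1,0),(3,1,1)\}$ of $\zA^3$. For $d=1$ and the order $1\prec z\prec y\prec x$ we get
\[
M=\frac14\begin{pmatrix}4&2&2&6\\2&2&1&4\\2&1&2&5\\6&4&5&14\end{pmatrix}.
\]
The first three columns are independent and $M_x=2M_y+M_z$, so $G_1=\{x-2y-z\}$. This identity involves three variables, although each entry of $M$ is computed from at most two.
\end{example}

As in \cite{BR2}, the theorem yields membership proofs in terms of the computed basis.

\begin{corollary}
Given $\cP$ and $f_0\in\I(\cP)$ of degree at most $d$, one can find in polynomial time polynomials $h_g$ such that $f_0=\sum_{g\in G_d}h_gg$ and $\deg(h_gg)\le d$.
\end{corollary}

\begin{proof}
Consider the products $wg$ of degree at most $d$, where $w$ is a monomial and $g\in G_d$. There are at most $N^2$ of them, they lie in $\I(\cP)$, and every dependent monomial is the leading monomial of one of them. Cancelling leading terms one at a time shows that $f_0$ is a linear combination of these products. Gaussian elimination finds such a combination.
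\end{proof}

\begin{remark}
We took $D=\{0,\dots,q-1\}$, following \cite{BR2}. If the elements of $\zA$ are represented by other distinct complex numbers, put $M_{u,v}=\Ex_S[\overline u\,v]$, where $\overline u$ is the complex conjugate of the function $u$. The proofs go through with this matrix. The algorithm then makes polynomially many arithmetic operations in the field generated by these numbers and their conjugates.
\end{remark}

\end{document}
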